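\documentclass[prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Non-perturbative tails and closed forms for time correlations in 1D quantum impurity problems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for time correlations in the boundary sine-Gordon and anisotropic Kondo models, without truncating a form-factor series. At arbitrary coupling $g<1$ and temperature, we find the first non-perturbative terms in the high frequency tails of the spin spectrum $S(\omega)$ and of the conductance $G(\omega)$, the latter also at finite voltage. These terms are missing from the accepted expansions, and include a logarithm for the $\nu=1/3$ Hall edge. For the two state system at zero temperature, we also obtain the relation between the tunneling spectrum and $S(\omega)$ in closed form, at all frequencies, at the interacting points $g=2/3$ and $g=3/4$.
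\end{abstract}
\maketitle

Tunneling between quantum Hall edges \cite{kf} and the ohmic two state system \cite{leggett} are the two basic examples of an integrable impurity coupled to a free boson. Lesage, Saleur and Skorik expressed their time correlations as series of massless form-factors \cite{lss,lss2}, a few terms of which give $G(\omega)$ and $S(\omega)$ at zero temperature to about one percent. Later work fixed the low energy hamiltonian \cite{ls} and extended the series to three point functions \cite{bg}. To our knowledge, the series have been summed only at the free fermion point $g=1/2$. At large frequency, where a small absolute error says little about the tail, the leading perturbative term is known (see for instance \cite{hyg}). The corrections are believed to form a double series in $(T_B/\omega)^{2-2g}$ and $(T_B/\omega)^2$, with $T_B$ the impurity scale \cite{lss,lss2,lectures}. In this letter we show that this is not the case, and we compute the first missing terms exactly. We then solve one sector of the two state problem at all frequencies, for two couplings beyond the range $g\leq 0.6$ treated in \cite{lss}.

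Both problems have the hamiltonian
\begin{equation}
H=H_0-\mu X,\qquad X=W_++W_-,\qquad Y=-i(W_+-W_-),
\end{equation}
where $H_0$ describes a free boson on the half line and $Y$ is defined for later use. Its boundary value $\phi$ is normalized by $\langle e^{i\phi(\tau)}e^{-i\phi(0)}\rangle_0=|\tau|^{-2g}$, with $0<g<1$. For the edge problem, $W_\pm=e^{\pm i\phi}$ and $g=\nu$. For the two state problem, $W_\pm=\sigma_\pm e^{\pm i\phi}$, $g$ is the dissipation strength, and $X$ is the tunneling operator $\sigma_x$ of the original spin-boson hamiltonian. We write $\chi_O$ for the retarded susceptibility of an operator $O$ and $\chi''_O$ for its imaginary part.

For the edge problem, the equation of motion is $\partial_t\phi=\partial_t\phi_{\rm in}-2\pi g\mu Y$, where the voltage enters through $\langle\partial_t\phi_{\rm in}\rangle=gV$ and the current is $\partial_t\phi/2\pi$. A small shift $\delta\phi_{\rm in}$ changes $\mu\langle Y\rangle$ by $(K-\mu^2\chi_Y)\delta\phi_{\rm in}$, with $K=\mu\langle X\rangle$. For the two state problem, $\partial_t\sigma_z=-2\mu Y$. The dissipative conductance (in units of $e^2/h$) and the spectrum (normalized as in \cite{lss}) are therefore
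\begin{equation}
G(\omega)=g\left[1-\frac{2\pi g\mu^2}{\omega}\chi''_Y(\omega)\right],\qquad
S(\omega)=\frac{\chi''_{\sigma_z}(\omega)}{2\pi\omega}=\frac{2\mu^2}{\pi\omega^3}\chi''_Y(\omega).\label{GS}
\end{equation}

We will need the known thermodynamics of the two models \cite{fsw,blz,flzz}. Set $\xi=g/(1-g)$ and
\begin{equation}
T_B=\frac{\Gamma(\xi/2)}{\sqrt\pi\,\Gamma(\frac{1+\xi}{2})}\,\Omega .\label{TB}
\end{equation}
The scale $\Omega$ and the ground state energy are
\begin{align}
\text{edge:}&\quad \Omega^{1-g}=2\pi\mu/\Gamma(g),&E_0&=-\frac{T_B}{2\cos(\pi\xi/2)},\nonumber\\
\text{two state:}&\quad \Omega^{1-g}=\Gamma(1-g)\mu,&E_0&=-T_B\tan(\pi\xi/2).\label{E0}
\end{align}
At temperature $T$, the impurity free energy $F$ follows from the integral equations of \cite{fsw,blz}. By scaling, $K=-\mu\partial_\mu F=-U/(1-g)$, where $U$ is the internal energy of the impurity.

Our tool at large frequency is the operator product expansion of $Y(\tau)Y(0)$, in the form developed for perturbed conformal theories in \cite{alz}. Its coefficients are power series in $\mu$, computed by analytic continuation in $g$, and they do not depend on the state. All the dependence on $T$ and $V$, and all the non-analyticity in $\mu$, lies in the expectation values of local operators. The same idea underlies the contact relations for cold atoms \cite{bkp}. A term of the expansion contributes to the tail according to
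\begin{equation}
\tau^{-s}\ \longrightarrow\ \chi''(\omega)=\frac{\pi\,\omega^{s-1}}{\Gamma(s)} .\label{rule}
\end{equation}
Such an expansion was invoked in \cite{lss2,lectures} to support the double series, but only polynomials in the derivatives of the field were retained. The interaction also produces exponentials of $\phi$.

We treat the conductance first. One has $YY=W_+W_-+W_-W_+-W_+W_+-W_-W_-$, which at order $\mu^0$ gives $2\tau^{-2g}-2\tau^{2g}\cos2\phi$. The first order follows from inserting $\mu\int ds\,W_\pm(s)$ and using
\begin{equation}
\int_{-\infty}^{\infty}ds\,|s|^{a-1}|1-s|^{b-1}=\frac{\gamma(a)\gamma(b)}{\gamma(a+b)},\qquad \gamma(a)=2\Gamma(a)\cos\frac{\pi a}{2}.\label{conv}
\end{equation}
In $W_+W_-$, either insertion gives $\{a,b\}=\{1-2g,1+2g\}$, for which (\ref{conv}) equals $2\pi g\tan\pi g$. This is the coefficient of $\mu X\tau^{1-2g}$, and it is the same for $W_-W_+$. In $W_\pm W_\pm$, the insertion of $W_\mp$ gives $a=b=1-2g$ and leaves $\mu W_\pm\tau^{1-2g}$. Adding these terms,
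\begin{equation}
\tfrac12\langle Y(\tau)Y(0)\rangle=\tau^{-2g}+\kappa K\tau^{1-2g}-\langle\cos2\phi\rangle\tau^{2g}+b_2\mu^2\tau^{2-4g}+\ldots,\label{opeedge}
\end{equation}
with
\begin{equation}
\kappa=2\pi g\tan\pi g+\frac{\Gamma(1-2g)^2\sin^2\pi g}{\Gamma(2-4g)\cos2\pi g}.
\end{equation}
The number $b_2(g)$ is the ordinary second order coefficient of the identity, of which we will need only the poles. From (\ref{GS}) and (\ref{rule}) we get, at any $T$ and $V$,
\begin{equation}
\frac{G(\omega)}{g}=1-4\pi^2g\mu^2\left[\frac{\omega^{2g-2}}{\Gamma(2g)}+\frac{\kappa K\,\omega^{2g-3}}{\Gamma(2g-1)}-\frac{\langle\cos2\phi\rangle\,\omega^{-2g-2}}{\Gamma(-2g)}+\frac{b_2\mu^2\omega^{4g-4}}{\Gamma(4g-2)}+\ldots\right].\label{G}
\end{equation}
The second and third terms in the bracket lie outside the double series. They are also the first terms that depend on the state.

All the remaining exponents follow from power counting. Take an operator with harmonic $e^{\pm ik\phi}$ and $r$ derivatives, occurring in $G$ at total order $\mu^m$. Charge conservation requires $m\geq\max(k,2)$ and $m-k$ even. The operator must be even in $\phi$, so for $r=1$ it is a total derivative and drops out in a stationary state. The contribution to $G$ is proportional to $\omega^{-e}/\Gamma(2-e)$, with
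\begin{equation}
e=k^2g+r+m(1-g),\qquad r=0,2,3,\ldots\label{exps}
\end{equation}
For $g<1/2$, every term omitted in (\ref{G}) thus has $e>3$. Moreover, $e=2$ is possible only for $r=0$, $k\leq1$ and integer $1/(1-g)$. For any other $g$, and in particular for all $g<1/2$, there is {\it no} term in $(T_B/\omega)^2$. This does not conflict with the form-factor representation, because the high energy expansion of a reflection matrix is not uniform in the rapidity.

At $T=V=0$, $K$ is given by (\ref{E0}) and $\langle\cos\phi\rangle=K/2\mu$. The formula for $\langle e^{ik\phi}\rangle$ proposed in \cite{flzz}, and tested by Monte Carlo in \cite{lw}, gives
\begin{equation}
\ln\frac{\langle\cos2\phi\rangle}{\langle\cos\phi\rangle^4}=\int_0^\infty\frac{dt}{t}\,\frac{2\left(e^t-1+e^{(1-g)t}+e^{-gt}\right)\sinh^3gt}{\sinh t\,\sinh(1-g)t},
\end{equation}
continued analytically beyond $g=1/4$. We use $\sinh gt/[\sinh t\sinh(1-g)t]=\coth(1-g)t-\coth t$ and Malmst\'en's integral for $\ln\Gamma$ to find
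\begin{equation}
\frac{\langle\cos2\phi\rangle}{\langle\cos\phi\rangle^4}=(1-g)\frac{\tan\pi\xi}{\tan\pi g}\,
\frac{\Gamma(\frac{1-3\xi}{2})\Gamma(\frac{1+\xi}{2})\Gamma(1-\frac\xi2)\Gamma(1+\frac{3\xi}{2})\,\Gamma(1+g)^2}{\Gamma(\frac{1-\xi}{2})^2\,\Gamma(1+\frac\xi2)^2\,\Gamma(1-g)\Gamma(1+3g)}.\label{cos2}
\end{equation}

At $g=1/3$ the last two terms of (\ref{opeedge}) have the same exponent, and $\langle\cos2\phi\rangle$ has a pole. The pole comes from two insertions $W_-(s)W_-(s')$ approaching $e^{2i\phi(0)}$, so it is the same in every state. Setting $s'=xs$, the integral over $x$ is of the form (\ref{conv}), and the remaining one is $\int_0 ds\,s^{1-6g}$. Hence
\begin{equation}
\langle\cos2\phi\rangle\simeq\frac{R}{2-6g},\qquad R=\mu^2\,\frac{\gamma(-1/3)\gamma(5/3)}{\gamma(4/3)}=-18\mu^2\frac{\Gamma(2/3)^2}{\Gamma(1/3)}.
\end{equation}
The same residue follows independently from (\ref{cos2}). Since the correlator is regular in $g$, the pole cancels against one in $b_2$, leaving $R\,\tau^{2/3}\ln(T_B\tau)$ in (\ref{opeedge}). For the $\nu=1/3$ edge we obtain
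\begin{equation}
3G=1-\frac{\Gamma(1/3)^2}{3\Gamma(2/3)}\left(\frac\Omega\omega\right)^{4/3}\left[1+\frac{\kappa U}{2\omega}\right]+\frac43\left(\frac\Omega\omega\right)^{8/3}\ln\frac{\omega}{\Omega}+O(\omega^{-8/3}),\label{third}
\end{equation}
where $\kappa=2\pi/\sqrt3-3\Gamma(1/3)^2/2\Gamma(2/3)\simeq-4.322$ and $\Omega\simeq0.599\,T_B$. At finite voltage, $U$ stands for $-2K/3$. The leading dependence of the tail on temperature therefore measures the energy of the impurity. At $T=V=0$, $U=-T_B/\sqrt2$ and
\begin{equation}
3G\simeq1-0.892\left(\frac{T_B}{\omega}\right)^{4/3}-1.363\left(\frac{T_B}{\omega}\right)^{7/3}+0.340\left(\frac{T_B}{\omega}\right)^{8/3}\ln\frac{\omega}{T_B}+O(\omega^{-8/3}).
\end{equation}

Two solvable limits confirm (\ref{G}). As $g\to0$ the model is harmonic, with $G/g=\omega^2/(\omega^2+M^2)$ and $M=4\pi g\mu$. The first and third terms of the bracket then each supply one half of the correction $-M^2/\omega^2$. At $g=1/2-\epsilon$, one has $\kappa\to-2$, $T_B\to4\pi\mu^2$ and $K\simeq T_B/2\pi\epsilon$, and regularity of (\ref{opeedge}) requires $b_2\mu^2\simeq2K$. The second and fourth terms contribute $-T_B^2/\omega^2$ and $2T_B^2/\omega^2$. This gives $G/g=1-\pi T_B/2\omega+T_B^2/\omega^2$, the expansion of the exact result $1-(T_B/\omega)\tan^{-1}(\omega/T_B)$.

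We now turn to the two state system. We take $g<1/2$ and continue the result analytically. Integrating out the boson gives a gas of spin flips at times $s_j$, with alternating charges $q_j=\pm1$ and pair weights $|s_i-s_j|^{2gq_iq_j}$. The density of flips is $K$, and their charge density is $\partial_s\sigma_z/2$. Thus $C(s)=\langle\sigma_z(s)\sigma_z(0)\rangle$ obeys $C'(0^+)=-2K$. In $W_+(\tau)W_-(0)+W_-(\tau)W_+(0)$, a configuration with no flip inside $(0,\tau)$ is multiplied by
\begin{equation}
\tau^{-2g}\exp\Big[2g\,\sigma_z(0)\sum_jq_j\ln|1-\tau/s_j|\Big],
\end{equation}
while configurations with two flips inside are of order $\mu^2\tau^{2-4g}$. Choose $\ell$ with $\tau\ll\ell\ll1/T_B,1/T$. There are three relative corrections of first order in $\tau$. Excluding flips from the interval gives $-K\tau$. One flip within a distance $\ell$ of either end gives
\begin{equation}
2K\int_0^\ell ds\left[(1+\tau/s)^{2g}-1\right]=4gK\tau\left[\ln(\ell/\tau)+\psi(2)-\psi(1-2g)\right],
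\end{equation}
with $\psi=\Gamma'/\Gamma$. For the distant flips the logarithm can be linearized, and they give $-2g\tau\int_\ell^\infty ds\,C'(s)/s$.

The last integral is a thermodynamic quantity. Differentiating the pair weights with respect to $g$ at fixed $\mu$, and integrating by parts, we have for small $\ell$
\begin{equation}
\partial_gF=\frac12\int_0^\infty ds\,C''(s)\ln s=K\ln\ell-\frac12\int_\ell^\infty ds\,\frac{C'(s)}{s}.
\end{equation}
The distant flips therefore give $4g\tau(\partial_gF-K\ln\ell)$, and $\ell$ cancels from the sum. At $T>0$ the same steps apply, with $s$ replaced by $\sin(\pi Ts)/\pi T$ in the weights and the integrals stopped at $1/2T$. Finally, $W_+W_++W_-W_-$ needs one flip inside the interval and equals $BK\tau^{1-2g}$ to this order, with $B=\Gamma(1-2g)^2/\Gamma(2-4g)$. Altogether,
\begin{equation}
\langle Y(\tau)Y(0)\rangle=\tau^{-2g}+\tau^{1-2g}\Big\{4g\,\partial_gF+K\big[4g\big(\psi(2)-\psi(1-2g)-\ln\tau\big)-1-B\big]\Big\}+O(\mu^2\tau^{2-4g}).\label{opespin}
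\end{equation}
Using (\ref{rule}) and its derivative in $s$, we get at any temperature
\begin{equation}
S(\omega)=\frac{2\mu^2\,\omega^{2g-4}}{\Gamma(2g)}\left\{1+\frac{2g-1}{\omega}\Big[4gK\ln\omega+4g\,\partial_gF+\eta K\Big]+O(\mu^2\omega^{2g-2})\right\},\label{S}
\end{equation}
where $\eta=4g[\psi(2)-\psi(1-2g)-\psi(2g-1)]-1-B$. The leading omitted term is perturbative and independent of $T$. It is smaller than the displayed correction when $g<1/2$. At $T=0$, (\ref{E0}) gives
\begin{equation}
\partial_gF=-K\left[\ln\Omega-\psi(1-g)+\frac{\psi(1-\frac\xi2)-\psi(\frac{1-\xi}{2})}{2(1-g)}\right].
\end{equation}
For example, at $g=1/3$ the curly bracket of (\ref{S}) is $1+(T_B/\omega)[4.01-\frac23\ln(\omega/T_B)]+\ldots$. Neither the odd power nor the logarithm occurs in the double series. As $g\to1/2$, the poles of (\ref{opespin}) must cancel against the $\mu^2$ term. This leaves $1/\tau+(2T_B/\pi)(L^2+L)$ plus a constant, with $L=\ln(e^{\gamma_E}T_B\tau)$. The curly bracket becomes $1+(2T_B/\pi\omega)[2\ln(\omega/T_B)-1]$, in agreement with the exact Toulouse spectrum \cite{lss}.

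For the two state system at $T=0$, the correlations of $W_+$ can be obtained at all times for two interacting couplings. They are of physical interest because
\begin{equation}
\langle X(\tau)X(0)\rangle_c-\langle Y(\tau)Y(0)\rangle=4\langle W_+(\tau)W_+(0)\rangle_c ,\label{anom}
\end{equation}
so that they relate the tunneling spectrum $\chi''_X$ to $S(\omega)$. Earlier analytic work on tunneling correlations concerns their asymptotics and the point $g=1/2$ \cite{tunnel}. We are guided by the known connection between this model and boundary flows in minimal models \cite{blz,lssi}, in which $W_-$ acts as a screening operator. The central charge $1-6(1-g)^2/g$ equals $0$ at $g=2/3$ and $1/2$ at $g=3/4$.

Put the system on a circle, $\tau=\beta\theta/2\pi$, and insert the weight $\exp[\frac i2(1-g)\int\sigma_z\,d\theta]$. This imaginary field does not affect local correlations as $\beta\to\infty$. Indeed the spin is screened, so its time average has a variance of order $1/\beta T_B$, and the weight tends to one. Exactly one $W_-$ lies between two consecutive $W_+$. In units where $\beta=2\pi$, the perturbation series for the partition function and for all correlators of $W_+$ are then integrals, over the unobserved $\theta_j$, of
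\begin{equation}
F_N=\int\prod_{a=1}^Ndu_a\,e^{i(1-g)(u_a-m_a)}\;\frac{\prod_{i<j}|z_i-z_j|^{2g}\prod_{a<b}|w_a-w_b|^{2g}}{\prod_{i,a}|z_i-w_a|^{2g}} .\label{FN}
\end{equation}
Here $z_j=e^{i\theta_j}$ and $w_a=e^{iu_a}$. The angle $u_a$ runs over the arc $(\theta_a,\theta_{a+1})$, whose midpoint is $m_a$, and $F_0=2\cos\pi(1-g)$. For $g>1/2$ the integrals are defined by continuation in $g$, that is, by their finite parts. With this value of the field, all powers of $w_a$ cancel when the moduli are replaced by analytic functions. Up to a phase depending on the $z_j$, $F_N$ is therefore the Dotsenko--Fateev integral \cite{df} of
\begin{equation}
I=\prod_{i<j}(z_i-z_j)^{2g}\prod_{a<b}(w_a-w_b)^{2g}\prod_{i,a}(w_a-z_i)^{-2g}
\end{equation}
with the measure $\prod_adw_a$.

At $g=2/3$ this integrand is a total derivative. To see it, we consider the rational function
\begin{equation}
f(x)=\frac{\prod_{j\geq2}(x-z_j)^2}{(x-z_1)\prod_a(x-w_a)^2},
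\end{equation}
which is suggested by the supercurrent that exists at this coupling \cite{bl}. Let $f_0$ be its residue at $z_1$, and $f_a$ the coefficient of its double pole at $w_a$. The residue at $w_a$ is $\partial_af_a$, with $\partial_a=\partial/\partial w_a$. Since $f=O(x^{-3})$, we have $f_0=-\sum_a\partial_af_a$. Comparing exponents at $2g=4/3$ shows that $\partial_a\ln(I/f_0)=-\frac23\partial_a\ln f_a$. It follows that
\begin{equation}
I=-3\sum_a\partial_a\left(I\,f_a/f_0\right).
\end{equation}
Boundary terms can arise when one $w$ reaches a point $z_j$, or when the two neighboring $w$'s reach it together. Up to integers, they scale with the powers $1-2g$ and $2-2g$. Neither is an integer, so the finite parts vanish and $F_N=0$ for all $N\geq1$. No pole in $g$ can compensate for this zero in the $\theta$ integrals. A cluster of $n\geq2$ points $z_j$ of size $\delta$ contributes $\delta^{(n-1)(2-2g)}$, $\delta^{n(2-2g)-1}$ or higher powers, and these exponents are all positive at $g=2/3$. Every correlator of $W_+$ alone therefore vanishes.

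At $g=3/4$ we use an identity proved by Feng, Peltola and Wu \cite{fpw}. Let $x_1,\ldots,x_{2N}$ be the ends of $N$ disjoint arcs, with one $w_a$ on each arc. Transported to the circle by M\"obius covariance, their identity reads
\begin{equation}
\int\prod_adu_a\,e^{i(u_a-m_a)/4}\;\frac{\prod_{i<j}|x_i-x_j|^{3/8}\prod_{a<b}|w_a-w_b|^{3/2}}{\prod_{i,a}|x_i-w_a|^{3/4}}
=c^N\Big[\sum_{e}\prod_{i<j}|x_i-x_j|^{e_ie_j/4}\Big]^{1/2}.\label{fpw}
\end{equation}
Here $c=\Gamma(1/4)^2/\sqrt{2\pi}$, and the signs $e_i=\pm1$ are opposite at the two ends of each arc. We now shrink the gaps $\delta_j$ between the arcs to the points $z_j$. On the left, $F_N$ is the coefficient of $\prod_j\delta_j^{3/8}$. Regions where some $w_a$ approaches a gap give instead powers of that $\delta_j$ equal to $-1/8$ modulo integers.

On the right, let $A$ be the set of gaps that have equal signs on their two sides. These gaps carry alternating charges $2q_j=\pm2$, while the others are neutral. With $y_j=\delta_j^{1/2}$, the bracket is
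\begin{equation}
2\prod_j\delta_j^{-1/4}\;\sum_{|A|\ {\rm even}}D(A)\prod_{j\in A}y_j,\qquad D(A)=\prod_{i<j\in A}|z_i-z_j|^{q_iq_j},\label{bracket}
\end{equation}
up to terms containing some $y_j^2$. Now $D(A)$ is the weight of the two state gas at $g=1/2$. By the usual refermionization, it is the correlator of $(\sigma_B^{(1)}+\sigma_B^{(2)})/\sqrt2$ for two independent copies of the boundary Ising spin. The correlators of one copy are the Pfaffians ${\rm Pf}_A$ of the antisymmetric matrix with entries $1/|z_i-z_j|$ for $i<j$. Modulo $y_j^2$, the sum in (\ref{bracket}) is thus the square of $\sum_A2^{-|A|/2}{\rm Pf}_A\prod_{j\in A}y_j$. Taking the square root, we find that $F_N$ vanishes for odd $N$, and that for even $N$
\begin{equation}
F_N/F_0=n_0^{N/2}\;{\rm Pf}\,\frac1{|z_i-z_j|},\qquad n_0=\frac{c^2}{2}=\frac{\Gamma(1/4)^4}{4\pi}.
\end{equation}
The only divergence of the $\theta$ integrals is the logarithm produced by a pair fusing into the identity, and it cancels in connected correlators. Hence $W_+$ has the same connected correlations as $\sqrt{n_0}\,\mu\,\sigma_B$ in the critical Ising model with boundary field $h=\sqrt{n_0}\,\mu^2$.

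The latter model is free \cite{cz}. Its boundary spin is the product of a boundary fermion and the bulk Majorana field, whose one particle amplitudes are $2h/(E+2\pi ih^2)$ and $E/(E+2\pi ih^2)$, up to constant phases. The scale $2\pi h^2=\Gamma(1/4)^4\mu^4/2$ is precisely the value of $T_B$ given by (\ref{TB}). Only two particle states contribute, and
\begin{equation}
\chi''_{\sigma_B}(\omega)=T_B\int_0^\omega\frac{(2E-\omega)^2\,dE}{(E^2+T_B^2)\,[(\omega-E)^2+T_B^2]}
=2\tan^{-1}\frac\omega{T_B}-\frac{2T_B}{\omega}\ln\left(1+\frac{\omega^2}{T_B^2}\right).
\end{equation}
Combining this with (\ref{GS}) and (\ref{anom}), we obtain for all frequencies
\begin{equation}
\mu^2\chi''_X(\omega)-\frac\pi2\,\omega^3S(\omega)=
\begin{cases}
0,& g=2/3,\\[6pt]
\dfrac{4T_B}{\pi}\left[\tan^{-1}\dfrac\omega{T_B}-\dfrac{T_B}{\omega}\ln\left(1+\dfrac{\omega^2}{T_B^2}\right)\right],& g=3/4.
\end{cases}\label{closed}
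\end{equation}
Each of the two spectra on the left is an infinite form-factor series.

The infrared fixed point provides an independent test. There $S(0)=1/\pi^2gT_B^2$ \cite{lss}. The leading correction to the hamiltonian is $-2/T_B$ times the chiral energy density \cite{ls}, whose spectral function is $\omega^3/48\pi$. Since $X=-\partial H/\partial\mu$, the left hand side of (\ref{closed}) must behave as
\begin{equation}
\frac{\omega^3}{\pi T_B^2}\left[\frac1{12(1-g)^2}-\frac1{2g}\right].
\end{equation}
This vanishes at $g=2/3$ and equals $2\omega^3/3\pi T_B^2$ at $g=3/4$, as (\ref{closed}) predicts.

To conclude, (\ref{G}), (\ref{third}) and (\ref{S}) replace the accepted high frequency expansions of $G(\omega)$ and $S(\omega)$. They hold at finite temperature, and for $G$ at finite voltage. They rest on the operator product expansion, used as an asymptotic series, and on known thermodynamics. The formula of \cite{flzz} enters only in (\ref{cos2}), and is not needed for the $\nu=1/3$ result. We have not evaluated the finite parts of the perturbative $\mu^4$ terms, which are the largest corrections for $g>1/2$, nor $K$ at finite voltage. Equation (\ref{closed}) holds through the entire crossover, and appears to be the first closed form for a dynamical correlator of the two state problem at an interacting coupling. It fixes a difference of two spectra: a closed form for $S(\omega)$ alone would also require $\langle W_+W_-\rangle$, and remains an open problem.

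\end{document}
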